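# Late Extinction for the Supercritical Contact Process on ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Started from a finite set, the supercritical contact process on $\mathbb Z$ may live beyond a large time $t$ and still die out. We prove that, at every supercritical infection rate, this has probability $\psi\, t^{-3/2}e^{-2gt}(1+o(1))$. By duality, the same law governs the relaxation of the density to equilibrium.

**Contents.** 1. Introduction and Results. 2. Geometry of Late Extinction. 3. Reduction to the Effective Walk. 4. The Effective Walk. 5. Mass Gap for Slow Edges.

## 1. Introduction and Results

For the biased voter model on $\mathbb Z$, the time at which a single infection disappears has an explicit law. In that model a healthy site is infected at rate $\lambda>1$ per infected neighbour, and an infected site recovers at rate $1$ per healthy neighbour. The infected set stays an interval, its length is a birth and death chain, and the extinction time has density

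$$
\frac{e^{-2(1+\lambda)t}}{t\sqrt\lambda}\,I_1(4\sqrt\lambda\,t)=\frac{\rm const}{t^{3/2}}\,e^{-2(\sqrt\lambda-1)^2t}\,(1+o(1)), \tag{1.1}
$$

where $I_1$ is the modified Bessel function.

We show that the asymptotic form (1.1) persists for the nearest-neighbour contact process. Here every infected site recovers at rate $1$ and infects each neighbour at rate $\lambda$, and no exact solution is known.

Let $\xi^A_t$ be the process started from $A\subset\mathbb Z$, and let $\tau^A$ be its extinction time. Let $\lambda_c$ be the critical rate and $\nu$ the upper invariant measure. The *right edge* is $r_t=\max\xi_t^-$, where $\xi^-$ starts from $(-\infty,0]$.

**Theorem A.** *Let $\lambda>\lambda_c$. The limit $g=-\lim_{t\to\infty}t^{-1}\log\mathbb P(r_t\le0)$ exists in $(0,\infty)$. For every finite non-empty $A$ there is $\psi_A\in(0,\infty)$ such that*

$$
\mathbb P(t<\tau^A<\infty)=\frac{\psi_A}{t^{3/2}}\,e^{-2gt}\,(1+o(1)),\qquad t\to\infty. \tag{1.2}
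$$

*The density of $\tau^A$ is asymptotic to $2g$ times the right-hand side.*

By self-duality, the left-hand side of (1.2) equals $\mathbb P(\xi^{\mathbb Z}_t\cap A\ne\emptyset)-\nu(\eta:\eta\cap A\ne\emptyset)$. In particular,

$$
\mathbb P(0\in\xi_t^{\mathbb Z})-\nu(\eta:0\in\eta)=\psi_{\{0\}}\,t^{-3/2}e^{-2gt}(1+o(1)).
$$

Inclusion–exclusion then gives $\mathbb Ef(\xi^{\mathbb Z}_t)-\nu(f)=(\psi_f+o(1))\,t^{-3/2}e^{-2gt}$ for every local function $f$, with $\psi_f$ linear in $f$.

An exponential upper bound in (1.2) is due to Durrett and Griffeath [DG]. For oriented percolation, Durrett, Schonmann and Tanaka [DST] studied the corresponding exponential rates and the relations between them. We do not claim the factor $2$, one $g$ for each side of the cluster, as new. To our knowledge, the power of $t$ had not been determined for any $\lambda>\lambda_c$.

For unoriented percolation, sharp asymptotics come from Ornstein–Zernike theory [CI]. Finite supercritical connections were treated by Campanino, Ioffe and Louidor [CIL] in the plane, and recently by Aoun and Khettabi [AK] and by Fribergh and Hammond [FH] in dimension at least three. Non-intersecting planar interfaces were studied further in [DA, DGO].

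Our strategy is that of [CIL]. By conditioning on the envelope of one boundary of a finite cluster, they replace its two boundaries by independent objects that must avoid each other. They cut both objects at common renewal points, and read the prefactor from a random walk constrained to stay positive.

Two things have to be supplied here.

First, the two edges of the contact process can run along the same infection path. This attraction could conceivably change the power in (1.2). We find that if one edge is run *backward in time*, the interaction becomes exactly a non-intersection constraint (Lemma 3.1).

Second, [CIL] could draw on an existing renewal theory for subcritical dual clusters, and we know of no counterpart for an edge forced to stand still. We develop one in Section 5. It uses Kuczek's break points and restart procedure [K], and an analogue of the Hammersley–Welsh decomposition [HW]. The Markov property at a rightmost path, which we use throughout, is classical; see for example [D, AEGR].

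#### Effective random walk picture

Let $(T_k,X_k,Y_k)$ be independent copies of $(T,X,Y)\in\mathbb N\times\mathbb Z\times\mathbb Z_+$, with $Y\ge -X$. These variables will be the duration of a block, the change of the gap between the edges over the block, and the deepest dip of that gap. Assume:

**(P1)** $\mathbb Ee^{\delta(T+|X|+Y)}<\infty$ for some $\delta>0$.

**(P2)** $\mathbb EX=0$.

**(P3)** $\mathbb P(T=1,\,X=x,\,Y=\max\{0,-x\})>0$ for $x=-1,0,1$.

For $w\ge0$ set $W_k=w+X_1+\dots+X_k$, and kill this walk at the first step $k$ with $Y_k>W_{k-1}$. Let $p_m(w,w')$ be the probability that, for some $k\ge0$, the walk is alive at $W_k=w'$ with $T_1+\dots+T_k=m$.

**Theorem B.** *Let $0\le\alpha_s(w),\beta_s(w)\le Ce^{-c(s+w)}$ for $s,w\in\mathbb Z_+$. There is $\kappa\ge0$ such that*

$$
F_n:=\sum_{s+m+s'=n}\ \sum_{w,w'\ge0}\alpha_s(w)\,p_m(w,w')\,\beta_{s'}(w')=\frac{\kappa}{n^{3/2}}+O(n^{-5/2}).
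$$

*If $\alpha_1(0)\beta_1(0)>0$, then $\kappa>0$.*

The corresponding result in [CIL] rests on fluctuation identities for a symmetric walk. We assume no symmetry, and we use standard resolvent and singularity analysis instead.

#### Organization of the paper

Section 2 introduces the envelope, states the two main intermediate results, and deduces Theorem A. Section 3 constructs the effective walk, and Section 4 proves Theorem B. Section 5 proves the mass gap; it uses neither Section 3 nor Section 4.

#### Notational conventions

The rate $\lambda>\lambda_c$ is fixed. The positive constants $c,C$ may change from line to line. We write $\xi^0$ and $\tau$ when $A=\{0\}$. The letter $\eta$ denotes a sample of $\nu$, independent of everything else.

## 2. Geometry of Late Extinction

### 2.1. Graphical notation

Let $\omega$ be the usual Poisson system of *marks* on $\mathbb Z\times\mathbb R$: crosses at rate $1$ at each site, and arrows at rate $\lambda$ from each site to each neighbour. Almost surely the marks have distinct times.

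A *path* is a right-continuous step function that jumps only along arrows and meets no cross. We write $(x,s)\to(y,t)$ if a path joins these points. Then $\xi^A_t$ is the set of $y$ such that $(x,0)\to(y,t)$ for some $x\in A$. Reversing time and all arrows preserves the law of $\omega$. The measure $\nu$ is stationary, translation invariant, and stochastically dominated by $\xi^{\mathbb Z}_t$ for every $t$.

Since jumps have size one, the pointwise maximum of two paths is a path. In particular,

$$
r_t=\max\xi_t^{[-N,0]}\quad\text{on }\{\tau^{[-N,0]}>t\}. \tag{2.1}
$$

We import only two facts about the supercritical phase ([DG]; [L, Ch. VI, §3]). For some $v_0>0$,

$$
\mathbb P(r_t\le v_0t)\le Ce^{-ct},\qquad \mathbb P(\tau^{[-N,0]}<\infty)\le Ce^{-cN}. \tag{2.2}
$$

### 2.2. The envelope

Fix $s,t\ge0$ and a set $A$ that is bounded above. Call a path $\gamma$ on $[-s,t]$ *admissible* if $\gamma(0)\in A$. We take $s=0$ everywhere except in Lemma 5.1.

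Only finitely many admissible paths lie to the right of a given one. So if there is an admissible path, there is a rightmost one. We call it the *envelope* $\Gamma$.

Let $S$ be the set of possible marks whose time $u$ lies in $[-s,t]$ and whose sites are all at least $\min\{\Gamma(u-),\Gamma(u)\}$. Take an independent copy $\omega'$ of $\omega$. Let $\omega^*$ agree with $\omega$ on $S$ and with $\omega'$ off $S$. If there is no admissible path, put $\omega^*=\omega$.

**Lemma 2.1.**

(a) *Given $\Gamma$ and the marks in $S$, the marks of $\omega$ off $S$ are Poisson. Thus $\omega^*$ has the law of $\omega$. It also has the same envelope.*

(b) *A step function that stays strictly to the left of $\Gamma$ is a path of $\omega^*$ if and only if it is a path of $\omega'$.*

(c) *Let $s=0$ and $y<\Gamma(t)$. Then $(\Gamma(0),0)\to(y,t)$ in $\omega^*$ if and only if $(x,u)\to(y,t)$ in $\omega'$ for some $u\in[0,t]$ and $x\ge\Gamma(u)$. When this holds, it holds for an interval of times $u$.*

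*Proof.* (a) Add or delete marks off $S$. Then $\Gamma$ is still a path. Its maximum with any admissible competitor is admissible and involves only marks in $S$, so it is a path of $\omega$. Hence $\Gamma$ is still the envelope.

Now keep only the marks in a bounded window. By the previous paragraph, configurations having an envelope correspond bijectively to pairs $(\omega_1,\omega_2)$ with $\omega_1\subset S(\omega_1)$ and $\omega_2\cap S(\omega_1)=\emptyset$. The Poisson weight of $\omega_1\cup\omega_2$ factorises, so given $\omega_1$, the configuration $\omega_2$ is Poisson off $S(\omega_1)$. Finally, let the window grow. Almost surely $\Gamma$ stops changing.

(b) Such a function involves no mark in $S$.

(c) Take a path of $\omega'$ as in the statement, and let $u_0$ be the time from which it stays strictly to the left of $\Gamma$. It never jumps at the same time as $\Gamma$, so the two coincide just before $u_0$. At $u_0$, either it leaves $\Gamma$ along a leftward arrow, which lies off $S$, or $\Gamma$ jumps to the right. In both cases, $\Gamma$ up to $u_0$ followed by this path is a path of $\omega^*$.

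Conversely, take a path of $\omega^*$ from $(\Gamma(0),0)$ to $(y,t)$ and define $u_0$ in the same way. From $u_0$ on, including a possible jump at $u_0$, it is a path of $\omega'$. It extends vertically in $\omega'$ to $(\Gamma(u),u)$ for all $u$ slightly smaller than $u_0$. ∎

Let $s=0$, and write $\xi'$ and $\xi^*$ for the processes built from $\omega'$ and $\omega^*$. Parts (b) and (c) give

$$
\xi'^{\,B}_t\cap(-\infty,\Gamma(t)]\subset\xi_t^{*\,B'}\quad\text{whenever}\quad B'\supset\{\Gamma(0)\}\cup\big(B\cap(-\infty,\Gamma(0))\big). \tag{2.3}
$$

### 2.3. Structure of slow edges

For $a\ge0$ put $M_t(a)=\mathbb Ee^{-ar_t}\in(0,\infty]$. Restarting from $(-\infty,r_s]$ at time $s$ can only move the edge to the right. Hence $M_{s+t}\ge M_sM_t$. Also $M_t\ge\mathbb P(r_t\le0)\ge e^{-\lambda t}$. Therefore

$$
\Lambda(a):=\lim_{t\to\infty}\tfrac1t\log M_t(a)=\sup_{t>0}\tfrac1t\log M_t(a) \tag{2.4}
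$$

exists. It is convex and lower semicontinuous, and $\Lambda(0)=0$.

Given an integer horizon $n$, call $s\in\{1,\dots,n\}$ a *break time* if $(r_s,s)$ has descendants at time $n$. Let $\mathcal N_n$ be the event that $n$ is the only break time.

**Theorem 2.2.** *The function $\Lambda$ attains a negative minimum $-g$ at a point $a_*>0$. It is finite near $a_*$, and $\Lambda'(a_*)=0$. The measures $\mathbb Q_n=e^{gn-a_*r_n}\,\mathbb P$ have mass at most $1$ and satisfy:*

(a) *$u_n:=\mathbb Q_n(\tau>n)\ge c$;*

(b) *$\mathbb Q_n(|r_n|>\delta n)\to0$ for every $\delta>0$;*

(c) *$\mathbb Q_n(\mathcal N_n)\le Ce^{-cn}$.*

*Moreover, $t^{-1}\log\mathbb P(r_t\le0)\to-g$.*

Part (c) is the mass gap. The theorem is proved in Section 5.

### 2.4. Proof of Theorem A

Extinction occurs only from a single infected site, and then at rate $1$. So $\tau^A$ has density $\pi_A(t)=\mathbb P(|\xi^A_t|=1)$ on $(0,\infty)$. The following is proved in Section 3.

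**Theorem 2.3.** *For every finite non-empty $A$ there is $\phi_A>0$ such that, for integer $n\to\infty$,*

$$
\pi_A(n)=\phi_A\,n^{-3/2}e^{-2gn}\big(1+O(1/n)\big).
$$

The unit of time plays no role in the proofs of Theorems 2.2 and 2.3, and $g$ is defined through the continuous-time limit (2.4). The same asymptotics therefore holds along $2^{-k}\mathbb N$ for every $k$. These lattices are nested, so the constant $\phi_A$ is the same for all of them.

A single site stays unchanged for time $s$ with probability at least $e^{-(1+2\lambda)s}$. Hence $\pi_A(t+s)\ge e^{-(1+2\lambda)s}\pi_A(t)$. Compare $t$ with its two neighbours in $2^{-k}\mathbb N$, and let first $t$ and then $k$ tend to infinity. This gives $\pi_A(t)\sim\phi_At^{-3/2}e^{-2gt}$ for real $t$. Integration yields (1.2) with $\psi_A=\phi_A/2g$. ∎

## 3. Reduction to the Effective Walk

### 3.1. Two independent edges

Apply Subsection 2.2 to paths from the origin on $[0,n]$. On $\{\tau>n\}$, obtain $\hat\omega$ from $\omega'$ by moving $(\Gamma(n)-1,n)$ to the origin and then reversing time and all arrows. Otherwise put $\hat\omega=\omega'$. Then $\hat\omega$ is an independent copy of $\omega$. Let $\hat r$ be its right edge, and define the *gap*

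$$
Z_v=\Gamma(n-v)-\Gamma(n)-\hat r_v,\qquad 0\le v\le n .
$$

We disregard the values of $Z$ at its jump times.

**Lemma 3.1.** *For every event $\mathcal E$,*

$$
e^{2gn}\,\mathbb P(|\xi^0_n|=1,\ \mathcal E)=\int e^{-a_*Z_n}\,\mathbf 1\{\tau>n,\ Z\ge0\text{ on }[0,n],\ \omega^*\in\mathcal E\}\ \mathbb Q_n(d\omega)\,\mathbb Q_n(d\hat\omega). \tag{3.1}
$$

*Proof.* Compute the probability in $\omega^*$. The largest point of $\xi^{*0}_n$ is $\Gamma(n)$. The rightmost site at time $n-v$ from which a path of $\omega'$ reaches $(-\infty,\Gamma(n)-1]$ at time $n$ is $\Gamma(n)-1+\hat r_v$. By Lemma 2.1(c), $\xi^{*0}_n$ has no other point exactly when this site is smaller than $\Gamma(n-v)$ for all $v$. That is the condition $Z\ge0$.

Finally, $Z_n=-r_n-\hat r_n$. So $e^{-a_*Z_n}$ times the density of $\mathbb Q_n\otimes\mathbb Q_n$ equals $e^{2gn}$. ∎

### 3.2. Irreducible pieces

A *piece* $\sigma$ of duration $n\ge1$ is a configuration of marks on $\mathbb Z\times[0,n]$. Define two measures on pieces:

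$$
\mathbf d=\sum_{n\ge1}\mathbb Q_n(\,\cdot\,;\mathcal N_n),\qquad \mathbf f=\sum_{n\ge1}\mathbb Q_n(\,\cdot\,;\mathcal N_n,\ \tau>n).
$$

Let $s$ be a break time for the horizon $n$. By (2.1), on $[s,n]$ the edge is that of the descendants of $(r_s,s)$. If $u<s$ and $(r_u,u)$ has descendants at time $s$, then $(r_u,u)\to(r_s,s)$, again by (2.1). Hence $u$ is a break time for the horizon $n$ if and only if it is one for the horizon $s$. In the same way, $\tau>n$ if and only if $\tau>s$.

Cut $[0,n]$ at all its break times, and recentre each slab at the initial position of the edge. By independence of disjoint slabs,

$$
\mathbb Q_n\ \text{ becomes }\ \sum_{k\ge1}\mathbf d\otimes\mathbf f^{\otimes(k-1)},\qquad \mathbb Q_n(\,\cdot\,;\tau>n)\ \text{ becomes }\ \sum_{k\ge1}\mathbf f^{\otimes k}, \tag{3.2}
$$

both restricted to total duration $n$. The edge is the concatenation of the edges of the pieces. On $\{\tau>n\}$, the same is true of the envelope.

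Let $\Pi_n$ be the largest distance from the origin that can be reached from $(0,0)$ along arrows by time $n$, ignoring crosses. It is at most the sum of two Poisson variables of mean $\lambda n$. Define the size of a piece by $\|\sigma\|=n+\Pi_n+|r_n|$. Within any piece $r\le\Pi_n$, and within a piece with $\tau>n$ also $|\Gamma|\le\Pi_n$.

**Lemma 3.2.** *For some $\delta>0$ we have $\int e^{\delta\|\sigma\|}d\mathbf d<\infty$. The measure $\mathbf f\le\mathbf d$ is a probability measure, and under it the displacement $r_n$ has mean zero.*

*Proof.* By Hölder's inequality, (2.4) and continuity of $\Lambda$ at $a_*$,

$$
\mathbb E\,e^{-(a_*\pm2\delta)r_n+2\delta\Pi_n}\le M_n\Big(\tfrac{a_*\pm2\delta}{1-\sqrt\delta}\Big)^{1-\sqrt\delta}\Big(\mathbb Ee^{2\sqrt\delta\,\Pi_n}\Big)^{\sqrt\delta}\le e^{-gn+\varepsilon(\delta)n},
$$

where $\varepsilon(\delta)\to0$ as $\delta\to0$. Hence $\int e^{2\delta(\Pi_n+|r_n|)}d\mathbb Q_n\le2e^{\varepsilon(\delta)n}$. The first claim follows from Cauchy–Schwarz and Theorem 2.2(c).

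By (3.2), $(u_n)$ is the renewal sequence generated by the durations under $\mathbf f$. Since $c\le u_n\le1$, the mass of $\mathbf f$ is $1$.

Now concatenate independent $\mathbf f$-pieces. With probability $u_n\ge c$ there is a cut at time $n$. On that event, the displacement divided by $n$ converges in probability to the ratio of mean displacement to mean duration. By (3.2) and Theorem 2.2(b), this ratio is zero. ∎

### 3.3. Construction of the walk

Take two independent infinite sequences of independent pieces.

- In the first, all pieces have law $\mathbf f$. They stand for the pieces of $\omega$, listed from time $n$ downward. Reversing the order does not change the product measure in (3.2).
- In the second, which stands for $\hat\omega$, the first piece has the normalized law $\mathbf d/|\mathbf d|$ and the others have law $\mathbf f$.

Concatenate the time-reversed envelopes of the first sequence, and subtract the concatenated edges of the second. This defines $Z_v$ for all $v\ge0$, with $Z_0=0$.

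Let $\mathcal T$ be the set of positive times at which both sequences have a cut. It splits the pair into an initial block and then independent, identically distributed blocks. For a block, let $T$ be its duration, $X$ the increment of $Z$ over it, and $Y$ the largest amount by which $Z$ falls below its value at the start of the block. Denote these variables for the initial block by $(T_0,X_0,Y_0)$.

**(P1).** Two independent aperiodic renewal processes, whose delays and increments have exponential moments, have a first common positive renewal time with an exponential moment [Li, Ch. II]. This applies to $T$ and $T_0$.

A block contains at most $T$ pieces of each sequence, and $|X|+Y$ is at most three times their total size. Thus $|X|+Y>3k$ forces either $T>\delta k$, or total size greater than $k$ for the first $\lceil\delta k\rceil$ pieces of the two sequences. For small $\delta$ both events have probability at most $Ce^{-ck}$, by Lemma 3.2. This proves (P1), and the same bound for the initial block.

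**(P2).** By Lemma 3.2, $Z_v/v\to0$ almost surely along $\mathcal T$. Hence $\mathbb EX=0$.

**(P3).** Let both pieces have duration $1$, and let the first have no marks involving the origin. Suppose the marks of the second that involve the sites $-1,0,1$ are:

- none, for $x=0$;
- a single arrow $0\to1$, for $x=-1$;
- an arrow $0\to-1$ followed by a cross at $0$, for $x=1$.

Each case has positive probability and gives the required values of $(T,X,Y)$.

### 3.4. Proof of Theorem 2.3

Take $\mathcal E=\{\xi^0_1=A\}$ in (3.1). By the Markov property, the left-hand side is $e^{2gn}\,\mathbb P(\xi^0_1=A)\,\pi_A(n-1)$, and $\mathbb P(\xi_1^0=A)>0$. By (3.2), the right-hand side is

$$
|\mathbf d|\;\mathbb E\big[e^{-a_*Z_n};\ n\in\mathcal T,\ Z\ge0\text{ on }[0,n],\ \omega^*\in\mathcal E\big]. \tag{3.3}
$$

The event $\omega^*\in\mathcal E$ depends only on $\Gamma$, $\omega$ and $\omega'$ during $[0,1]$. It is therefore determined by the two pieces that end at $v=n$, together with their relative position, which is fixed by $Z_n$. So it is a function of the last block and of the gap $w$ at the start of that block. Call this event $\mathcal E_w$, and put

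$$
\alpha_s(w)=|\mathbf d|\,\mathbb P(T_0=s,X_0=w,Y_0=0),\qquad \beta_s(w)=\mathbb E\big[e^{-a_*(w+X)};\,T=s,\,Y\le w,\,\mathcal E_w\big].
$$

The weights $\alpha$ decay exponentially by Subsection 3.3. Since $Y\le w$ implies $w+X\ge0$, for small $\delta$ we have $\beta_s(w)\le e^{-\delta w}\,\mathbb E[e^{\delta|X|};T=s]$. So the weights $\beta$ decay exponentially too.

The case $T_0=n$ contributes $O(e^{-cn})$ to (3.3). The rest of (3.3) is exactly the sum $F_n$ of Theorem B. Consequently

$$
e^{2gn}\pi_A(n)=\phi_An^{-3/2}+O(n^{-5/2}),\qquad\phi_A\ge0.
$$

For $A=\{0\}$, pieces of duration $1$ with no marks involving the origin show that $\alpha_1(0)\beta_1(0)>0$. Thus $\phi_{\{0\}}>0$. For general $A$, the bound $\pi_A(n)\ge\mathbb P(\xi^A_1=\{0\})\,\pi_{\{0\}}(n-1)$ gives $\phi_A>0$. ∎

## 4. The Effective Walk

In this section we prove Theorem B. Put $F(z)=\sum_nF_nz^n$ and $U(w,w')=\sum_mp_m(w,w')$.

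### 4.1. A priori bounds

We use the following fact about an irreducible centred walk on $\mathbb Z$ with finite variance [S, §§11, 29]. From any starting point, the expected number of visits to $y$ before hitting $x$ is at most $C|y-x|$.

The living walk never visits $-1$. Hence $U(w,w')\le C(w'+1)$, and

$$
F(1)<\infty. \tag{4.1}
$$

**Lemma 4.1.** $\sum_m m\,p_m(0,0)=\infty$.

*Proof.* We first show that $\inf_wU(w,0)>0$. Fix a large $L$. Run the walk from $w>2L$, without killing, until it enters $(-\infty,2L]$. The expected number of steps made from some $y>2L$ with $Y>y-L$ is at most

$$
C\sum_{y>2L}(y-2L)\,\mathbb P(Y>y-L)\le\tfrac12 .
$$

If there is no such step, the walk arrives alive in $[L,2L]$. From any point of $[0,2L]$, it reaches $0$ alive with probability bounded below, by (P3).

The reversed steps $(T,-X,Y+X)$ also satisfy (P1)–(P3), and their killed kernel is the transpose of the original one. Hence $\inf_wU(0,w)>0$ as well.

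Let $q_k$ be the probability that the walk from $0$ is alive and at $0$ after $k$ steps. Then

$$
\sum_k(k+1)q_k=\sum_wU(0,w)\,U(w,0)=\infty,
$$

while $\sum_kq_k<\infty$. Since $T\ge1$, the lemma follows. ∎

### 4.2. The free Green function

Let $k_z(w,w')=\mathbb E[z^T;X=w'-w]$ for $w,w'\in\mathbb Z$, and let $\varphi(z,\theta)=\mathbb E[z^Te^{i\theta X}]$. For $|z|<1$, the operator $G_z=(1-k_z)^{-1}$ on $\ell^2(\mathbb Z)$ has kernel $G_z(w'-w)$, where

$$
G_z(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{-i\theta x}}{1-\varphi(z,\theta)}\,d\theta .
$$

By (P3), the only solution of $\varphi=1$ with $|z|\le1$ and $|\theta|\le\pi$ is $(z,\theta)=(1,0)$. By (P1), $G_z(x)$ therefore extends analytically to a neighbourhood of each $z_0\ne1$ on the unit circle, with a bound uniform in $x$.

Near $z=1$ write $z=1-\zeta^2$, and put $\mu=\mathbb ET$ and $\varsigma^2=\mathbb EX^2>0$. By (P2) and the implicit function theorem, near $(1,0)$ the equation $\varphi=1$ reads

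$$
\zeta^2=-\frac{\varsigma^2}{2\mu}\,\theta^2\,(1+O(\theta)).
$$

Its roots are $\theta=\vartheta(\pm\zeta)$, where $\vartheta$ is analytic and $\vartheta(\zeta)=i\sqrt{2\mu}\,\zeta/\varsigma+O(\zeta^2)$. Fix a small $\rho>0$. For small $|\zeta|$ these are the only zeros of $1-\varphi$ in the strip $|\operatorname{Im}\theta|\le\rho$, modulo $2\pi$.

For small $\zeta>0$ and $x\ge0$, move the contour to $\operatorname{Im}\theta=-\rho$. This gives

$$
G_{1-\zeta^2}(x)=\frac{i\,e^{-i\vartheta(-\zeta)x}}{\partial_\theta\varphi(1-\zeta^2,\vartheta(-\zeta))}+O(e^{-\rho x}).
$$

The remainder is analytic near $\zeta=0$, and the denominator is $i\varsigma\sqrt{2\mu}\,\zeta+O(\zeta^2)$. For $x\le0$, move the contour upward instead. We conclude that for every $\delta>0$ there is a disc around $\zeta=0$ on which

$$
G_{1-\zeta^2}(x)-\frac1{\varsigma\sqrt{2\mu}\,\zeta}\quad\text{is analytic and bounded by }Ce^{\delta|x|},\text{ for all }x\in\mathbb Z. \tag{4.2}
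$$

### 4.3. Killing as a compact perturbation

Define a kernel on $\mathbb Z$ by

$$
K_z(w,w')=\begin{cases}\mathbb E[z^T;X=w'-w,\ Y\le w]&\text{if }w,w'\ge0,\\ k_z(w,w')&\text{if }w,w'<0,\\ 0&\text{otherwise.}\end{cases}
$$

For $|z|<1$ put $U_z=(1-K_z)^{-1}$. The two half-lines do not communicate, so $U_z(w,w')=\sum_mp_m(w,w')z^m$ for $w,w'\ge0$.

A step from $w$ to $w'$ contributes to $D_z=k_z-K_z$ only if $Y>w\ge0$ or $w<0\le w'$. In both cases $|w|+|w'|\le2Y+|X|$. By (P1),

$$
|D_z(w,w')|\le Ce^{-c(|w|+|w'|)}\qquad\text{for }|z|\le1+c.
$$

Let $J$ be multiplication by $e^{-2\delta|w|}$, with $\delta$ small, and set

$$
\mathsf G=JG_zJ,\qquad \mathsf U=JU_zJ,\qquad \mathsf D=J^{-1}D_zJ^{-1}.
$$

Then $\mathsf D$ is Hilbert–Schmidt and analytic in a disc of radius greater than $1$. The operator $\mathsf G$ is Hilbert–Schmidt and analytic near each $z_0\ne1$ on the unit circle. By (4.2), it is also meromorphic in $\zeta$ near $0$, with a simple pole whose residue has rank one.

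For $|z|<1$, the resolvent identity gives $(1+\mathsf{GD})\mathsf U=\mathsf G$, and hence $(1+\mathsf{GD})(1-\mathsf{UD})=1$. By the Fredholm alternative, $1+\mathsf{GD}$ is invertible there.

We now apply the meromorphic Fredholm theorem [RS, Theorem XIII.13]. It concerns a meromorphic family $B$ of compact operators on a connected domain, with principal parts of finite rank. If $1+B$ is invertible at one point, then $(1+B)^{-1}$ is meromorphic. It follows that $\mathsf U=(1+\mathsf{GD})^{-1}\mathsf G$ continues meromorphically near each $z_0\ne1$ on the circle, and meromorphically in $\zeta$ near $0$.

### 4.4. Proof of Theorem B

The function $F(z)$ is obtained by pairing $\mathsf U$ with the vectors $J^{-1}\sum_s\alpha_sz^s$ and $J^{-1}\sum_s\beta_sz^s$. These are analytic in a disc of radius greater than $1$. So $F$ has the same meromorphic continuations as $\mathsf U$.

By (4.1), $F$ is bounded in the unit disc. It therefore has no pole on the unit circle and none at $\zeta=0$. Thus $F$ is analytic in a disc of radius greater than $1$ slit along $[1,\infty)$, and

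$$
F(z)=c_0+c_1(1-z)^{1/2}+c_2(1-z)+O(|1-z|^{3/2}).
$$

For a function analytic in such a slit disc, the transfer theorem [FO] turns this expansion into

$$
F_n=-\frac{c_1}{2\sqrt\pi}\,n^{-3/2}+O(n^{-5/2}).
$$

The leading coefficient $\kappa$ is non-negative because $F_n\ge0$. If $\kappa=0$, then $\sum_n nF_n<\infty$. Since $F_{m+2}\ge\alpha_1(0)p_m(0,0)\beta_1(0)$, Lemma 4.1 excludes this when $\alpha_1(0)\beta_1(0)>0$. ∎

## 5. Mass Gap for Slow Edges

It remains to prove Theorem 2.2. Times in this section are integers unless stated otherwise.

Let $\Gamma_s$ be the envelope of paths from $(-\infty,0]$ on $[0,s]$. Let $\mathcal G_s$ be generated by $\Gamma_s$ and the marks in its region $S$. For $u\le s$ we have $\Gamma_u\ge\Gamma_s$ on $[0,u]$. Moreover, a path that starts weakly to the right of $\Gamma_s$ may be replaced by its maximum with $\Gamma_s$.

Hence $(\mathcal G_s)$ is a filtration. For $u\le s$, the field $\mathcal G_s$ determines $r_u$ and whether $(r_u,u)$ has descendants at time $s$. It also contains the events $\{\tau^{[-N,0]}>u\}=\{\Gamma_u(0)\ge-N\}$.

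By Lemma 2.1(a) and (2.3) with $B=\mathbb Z$,

$$
\text{given }\mathcal G_s,\text{ the set }\xi_s^--r_s\text{ stochastically dominates }\{0\}\cup\big(\xi^{\mathbb Z}_s\cap(-\infty,0]\big). \tag{5.1}
$$

In particular, it dominates $\{0\}\cup(\eta\cap(-\infty,0])$.

Let $R_{s,t}$ be the rightmost endpoint of the paths $\gamma$ on $[-s,t]$ with $\gamma(0)\le0$. Put $M_{s,t}(a)=\mathbb Ee^{-aR_{s,t}}$, so that $M_{0,t}=M_t$. As $s\to\infty$, $M_{s,t}$ increases to a limit $\bar M_t$. This limit is the exponential moment of the edge started from $\eta\cap(-\infty,0]$. By (5.1),

$$
M_t\le\mathbb E\big[e^{-a(r_{s+t}-r_s)}\,\big|\,\mathcal G_s\big]\le M_{s,t}\le\bar M_t . \tag{5.2}
$$

### 5.1. Estimates up to constants

**Lemma 5.1.** *For $a>0$ and $s,t\ge0$,*

$$
M_{s+1,t}\le M_{s,t}+e^\lambda\,M_{t,s}\,M_{s+t+1}.
$$

*Proof.* Let $\Gamma$ be the envelope on $[-s,t]$ for $A=(-\infty,0]$. Then $\Gamma(t)=R_{s,t}$. By time reversal, $\Gamma(-s)$ has the law of $R_{t,s}$.

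Let $R'$ be the rightmost endpoint of the paths of $\omega'$ on $[-s-1,t]$ that are at or to the left of $\Gamma(-s)$ at time $-s$. Then $R'-\Gamma(-s)$ is independent of $\Gamma$ and has the law of $R_{1,s+t}$.

Follow such a path ending at $R'$, and switch to $\Gamma$ if the two meet. The result is a path of $\omega^*$ on $[-s-1,t]$ that lies in $(-\infty,0]$ at time $0$. So in $\omega^*$ we have $R_{s+1,t}\ge\min\{\Gamma(t),R'\}$, and

$$
M_{s+1,t}\le M_{s,t}+M_{t,s}\,M_{1,s+t}.
$$

It remains to show that $M_{1,n}\le e^\lambda M_{n+1}$. With probability $e^{-\lambda}$ there is no arrow $0\to1$ during $[-1,0]$. On that event, the edge started from $(-\infty,0]$ at time $-1$ is at most $R_{1,n}$ at time $n$. Conditioning on that event amounts to deleting arrows, which can only decrease $R_{1,n}$. Hence $M_{n+1}\ge e^{-\lambda}M_{1,n}$. ∎

**Lemma 5.2.** *For each $n\ge1$, the map $M_n:(0,\infty)\to(0,\infty]$ is continuous, and it is infinite for large $a$.*

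*Proof.* Let $b_N$ be the probability that no path on $[0,n]$ stays within $[-N+1,0]$. Then

$$
e^{-2\lambda n}\,b_N\le\mathbb P(r_n\le-N)\le b_N .
$$

For the lower bound, forbid the arrows $0\to1$ and $-N\to-N+1$ during $[0,n]$.

By independence, $b_{N+N'}\le b_Nb_{N'}$. Also $b_N\ge c^N$ for some $c=c(n)>0$. So $b_N^{1/N}\to e^{-a_n}$ for some $a_n<\infty$, and $b_N\ge e^{-a_nN}$. Consequently $M_n(a)<\infty$ if and only if $a<a_n$. Continuity follows from convexity below $a_n$ and from Fatou's lemma at $a_n$. ∎

**Proposition 5.3.** *The set $I=\{a>0:\Lambda(a)<0\}$ is a non-empty bounded interval $(0,\bar a)$. Uniformly on its compact subsets,*

$$
c\,e^{n\Lambda(a)}\le M_n(a)\le\bar M_n(a)\le C\,e^{n\Lambda(a)}. \tag{5.3}
$$

*Proof.* Write $\Sigma_{u,N}=\sum_{n=u}^NM_n$ and $L_N=e^\lambda\exp(e^\lambda\Sigma_{0,N})$.

*Step 1: two inequalities.* Let $H_N=\max_{s+t\le N}M_{s,t}$, so that $H_N\ge H_0=1$. Lemma 5.1 gives $H_{N+1}\le H_N(1+e^\lambda M_{N+1})$, and therefore $e^\lambda H_N\le L_N$. Summing Lemma 5.1 over $s$ gives

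$$
M_{s,t}\le L_N\,\Sigma_{t,N}\qquad(s+t\le N). \tag{5.4}
$$

By (5.2), $M_n\le M_{n-u}\,M_{n-u,u}$. Sum this over $2u\le n\le N$ and use (5.4). For $N\ge2u$ we get

$$
\Sigma_{u,N}\le\Sigma_{u,2u-1}+L_N\,\Sigma_{u,N}^2 . \tag{5.5}
$$

*Step 2: proof of (5.3).* Suppose that $\Sigma_{0,\infty}(a)<\infty$. By (5.4), $\bar M_t\le L_\infty\Sigma_{t,\infty}$. So $\bar M_u<1$ for some $u\ge1$. Since $M_{s+u}\le M_s\bar M_u$, we get $\Lambda(a)<0$. In view of (2.4), $I$ is therefore exactly the set of $a>0$ with $\Sigma_{0,\infty}(a)<\infty$.

On a compact subset of $I$, convexity gives $\Lambda\le-c$. So $L_\infty$ and $\sum_j\bar M_j$ are bounded there, and

$$
\bar M_t\le L_\infty\sum_{j\ge0}M_{t+j}\le L_\infty M_t\sum_{j\ge0}\bar M_j\le CM_t .
$$

Hence $M_{s+t}\le CM_sM_t$. Fekete's lemma gives $CM_n\ge e^{n\Lambda}$, and together with (2.4) this proves (5.3).

*Step 3: $I$ is non-empty.* If $r_n\le-2k$, then either $\tau^{[-k,0]}<\infty$, or a chain of $k$ leftward arrows starts from $-k$ within time $n$. For $k\ge8\lambda n$, both events have probability at most $Ce^{-ck}$, by (2.2) and a Poisson tail bound. Using the first bound in (2.2) as well,

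$$
M_n(a)\le e^{-av_0n}+Ce^{(16\lambda a-c)n}+C\sum_{k\ge8\lambda n}e^{(2a-c)k}.
$$

This is summable in $n$ for small $a>0$. By convexity, $I$ is an interval with left endpoint $0$. It is bounded by Lemma 5.2 and (2.4).

*Step 4: $I$ is open.* Let $a\in I$. Put $L=e^\lambda\exp\big(e^\lambda(\Sigma_{0,\infty}(a)+2)\big)$ and $\varepsilon=1/(2L)$. Choose $u\ge1$ with $\Sigma_{u,\infty}(a)<\varepsilon/4$. By Lemma 5.2, there is $\delta>0$ such that on $[a,a+\delta]$

$$
\Sigma_{0,u-1}\le\Sigma_{0,\infty}(a)+1,\qquad\Sigma_{u,2u-1}\le\varepsilon/4 .
$$

Fix $N\ge2u$. At any point of $[a,a+\delta]$ where $\Sigma_{u,N}\le\varepsilon$, we have $L_N\le L$. At such a point (5.5) gives $\Sigma_{u,N}\le3\varepsilon/4$.

The function $\Sigma_{u,N}$ is continuous with values in $(0,\infty]$, and it is below $\varepsilon/4$ at $a$. It therefore stays below $\varepsilon$ on $[a,a+\delta]$. Letting $N\to\infty$ shows that $a+\delta\in I$. ∎

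### 5.2. The optimal tilt

We have $\Lambda(0)=0\le\Lambda(\bar a)$, and $\Lambda$ is lower semicontinuous and negative in between. So it attains its minimum $-g<0$ at some $a_*\in I$. By (5.3) and (2.4), the mass of $\mathbb Q_n$ lies in $[c,1]$.

**Lemma 5.4.** *$\Lambda$ is differentiable at $a_*$, and hence $\Lambda'(a_*)=0$.*

*Proof.* Let $v_-\le v_+$ be the one-sided derivatives at $a_*$. Let $\mu_n$ be the image of $\mathbb Q_n$ under $-r_n/n$. For real $h$,

$$
\int e^{hy}\,\mu_n(dy)=e^{gn}M_n(a_*+h/n).
$$

By (5.3) and (2.4), the sequence $(\mu_n)$ is tight, and every subsequential limit $\mu_\infty$ satisfies

$$
c\le\int e^{h(y-v_\pm)}\,\mu_\infty(dy)\le1\qquad\text{for }\pm h>0,
$$

with $c$ independent of $h$. Letting $h\to\pm\infty$ shows that every such limit has atoms of mass at least $c$ at $v_+$ and at $v_-$.

Fix one limit $\mu_\infty$. Let $\theta\in(0,1)$ and $m=\lfloor\theta n\rfloor$. Restart the process at time $m$ from $(-\infty,r_m]$, and let $V\ge r_n$ be the resulting edge at time $n$. Then $V-r_m$ is an independent copy of $r_{n-m}$.

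Consider the measure $e^{gn-a_*V}\mathbb P$. Under it, the pair $\big(-r_m/m,\,-(V-r_m)/(n-m)\big)$ has distribution $\mu_m\otimes\mu_{n-m}$. This measure is dominated by $\mathbb Q_n$, and it gives mass at most $e^{-a_*\varepsilon n}$ to the event $V-r_n>\varepsilon n$.

Put $y_\theta=\theta v_++(1-\theta)v_-$. It follows that $\liminf_n\mu_n([y_\theta-3\varepsilon,y_\theta+3\varepsilon])\ge c^2$ for every $\varepsilon>0$. Thus $\mu_\infty\{y_\theta\}\ge c^2$ for every $\theta\in(0,1)$. Since $\mu_\infty$ is finite, $v_-=v_+$. ∎

### 5.3. Late failures under the tilt

**Lemma 5.5.** *Let $\tilde r$ be the edge of the process started from $[-N,0]\cup(\eta\cap(-\infty,0])$. For all $N\ge0$ and $\ell\ge1$,*

$$
\mathbb E\big[e^{-a_*\tilde r_\ell};\ \ell-1<\tau^{[-N,0]}\le\ell\big]\le Ce^{-g\ell-c(\ell+N)} .
$$

*Proof.* Apply Subsection 2.2 with $A=[-N,0]$ and $t=\ell-1$, and evaluate the expectation in $\omega^*$. Condition on $\omega$, with $\tau^A>t$, and put $y=\Gamma(t)=r_t$. Write $\mathbb P'$ and $\mathbb E'$ for averages over $\omega'$ and $\eta$.

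Apply (2.3) with $B=\eta$. By stationarity of $\nu$,

$$
\mathbb E'e^{-b(\tilde r_\ell-y)}\le\bar M_1(b)<\infty,\qquad b\in I.
$$

Next apply (2.3) with $B=[-N,\infty)$. Suppose that $\xi^{*A}_\ell=\emptyset$ and that there is no arrow $y+1\to y$ during $[\ell-1,\ell]$. Then $\min\xi'^{\,B}_\ell>y$. Deleting these arrows only favours extinction. So by reflection symmetry and Markov's inequality,

$$
\mathbb P'(\xi^{*A}_\ell=\emptyset)\le e^\lambda\,\mathbb P(r_\ell<-N-y)\le e^{\lambda}\,e^{-a_*(N+y)-g\ell}.
$$

For small $\varepsilon>0$, Hölder's inequality with exponents $1/(1-\varepsilon)$ and $1/\varepsilon$ gives

$$
\mathbb E'\big[e^{-a_*\tilde r_\ell};\ \xi^{*A}_\ell=\emptyset\big]\le C\,e^{-(1+\varepsilon)a_*y}\,e^{-\varepsilon(a_*N+g\ell)}.
$$

The average of $e^{-(1+\varepsilon)a_*y}$ over $\{\tau^A>t\}$ is at most $e^{t\Lambda((1+\varepsilon)a_*)}$. By Lemma 5.4, we may fix $\varepsilon$ so small that $\Lambda((1+\varepsilon)a_*)\le-g+\varepsilon g/2$. The claim follows. ∎

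### 5.4. Proof of Theorem 2.2

*Part (a).* Decompose according to $\ell=\lceil\tau^{[-N,0]}\rceil$, and apply (5.2) at time $\ell$. Since $r_\ell\ge\tilde r_\ell$, (5.3) and Lemma 5.5 give

$$
\mathbb Q_n(\tau^{[-N,0]}\le n)\le C\sum_{\ell\ge1}e^{-c(\ell+N)} .
$$

Fix $N$ so large that $\mathbb Q_n(\tau^{[-N,0]}>n)\ge c$ for all $n$. On this event, $r_n=\max\xi^{\{x\}}_n$ for some $x\in[-N,0]$, by (2.1). Translation invariance gives $c\le(N+1)e^{a_*N}u_n$.

*Part (b).* For small $b>0$,

$$
\mathbb Q_n(\mp r_n>\delta n)\le\exp\{n(\Lambda(a_*\pm b)+g-b\delta)\}.
$$

This tends to zero by Lemma 5.4.

*Part (c).* Let $t_0=1$. Let $t_{i+1}$ be the first integer time after $t_i$ at which $(r_{t_i},t_i)$ has no descendants. These are stopping times for $(\mathcal G_s)$, and the last of them not exceeding $n$ is a break time.

Let $\mathbb Q$ be $\mathbb Q_n$ normalized to mass one. For $s\le n$,

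$$
\mathbb Q(E\mid\mathcal G_s)=\frac{\mathbb E[e^{-a_*(r_n-r_s)};E\mid\mathcal G_s]}{\mathbb E[e^{-a_*(r_n-r_s)}\mid\mathcal G_s]}.
$$

By (5.2) and (5.3), the denominator lies between $ce^{-g(n-s)}$ and $Ce^{-g(n-s)}$. Work on the event $\{t_i=s\}$.

- For $E=\{t_{i+1}>n\}$, the numerator equals $u_{n-s}e^{-g(n-s)}$, by (2.1). Part (a) gives $\mathbb Q(t_{i+1}>n\mid\mathcal G_s)\ge c_0$ for some $c_0>0$.
- For $E=\{t_{i+1}=s+\ell\}$ with $s+\ell\le n$, apply (5.2) at time $s+\ell$. Then apply (5.1) at time $s$, and Lemma 5.5 with $N=0$. The numerator is at most $C\bar M_{n-s-\ell}\,e^{-g\ell-c\ell}$. Hence $\mathbb Q(t_{i+1}=s+\ell\mid\mathcal G_s)\le Ce^{-c\ell}$.

So there is $\varepsilon>0$, independent of $n$, $s$ and $i$, such that on $\{t_i=s\}$

$$
\mathbb E_{\mathbb Q}\big[e^{\varepsilon(t_{i+1}-t_i)};\ t_{i+1}\le n\ \big|\ \mathcal G_s\big]\le1-c_0/2 .
$$

Iterating, $\mathbb E_{\mathbb Q}[e^{\varepsilon(t_i-1)};\,t_i\le n]\le(1-c_0/2)^i$. On $\mathcal N_n$ some $t_i$ equals $n$. Therefore

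$$
\mathbb Q_n(\mathcal N_n)\le\mathbb Q(\mathcal N_n)\le(2/c_0)\,e^{-\varepsilon(n-1)}.
$$

*Identification of $g$.* For real $t$ we have $\mathbb P(r_t\le0)\le M_t(a_*)\le e^{-gt}$. In the other direction, (a) and (b) give $\mathbb P(r_n\le\delta n)\ge ce^{-(g+a_*\delta)n}$ for large $n$. The proof of Lemma 5.2 shows that $\mathbb P(r_1\le-\delta n)\ge ce^{-C\delta n}$. Restart from the half-line at times $n$ and $n+1$. For real $t\in[n+1,n+2]$ this gives

$$
\mathbb P(r_t\le0)\ge c\,e^{-gn-C\delta n},
$$

with $C$ independent of $\delta$. Letting $\delta\to0$ completes the proof. ∎
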